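\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\at}[2]{\langle #1;\,#2\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\tin}[1]{\|#1\|}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\up}{{\uparrow}}
\newcommand{\Up}{{\Uparrow}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\I}{\mathbf{I}}
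\newcommand{\K}{\mathbf{K}}

\title{Intersection-Types Characterize Conversion:\\
Filter Models for $\lambda\beta$, $\lambda\beta\eta$, $\HH$ and $\HH\eta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct \emph{filter $\lambda$-models} whose equational theories are exactly $\lambda\beta$, $\lambda\beta\eta$, the least sensible theory $\HH$, and $\HH\eta$. Thus the ordinary, finitary rules of \emph{intersection-type assignment}, over a suitable preorder on types, give two terms the same types if and only if the terms are convertible. Equivalently in domain-theoretic terms, each of these theories is realized by a filter structure on an $\omega$-algebraic lattice, with Scott-continuous application and abstraction.

The preorders are given by explicit axioms and rules, and for $\lambda\beta$ and $\lambda\beta\eta$ they are recursively enumerable. Every term has a \emph{principal type}, and the principal type of a closed term is inhabited by its conversion class and by no other closed term. In the extensional cases the type assignment system is also complete for the inference semantics, the simple semantics and the F-semantics. Not all continuous functions are representable in these models.
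\end{abstract}

\section{Introduction}

Intersection-types were introduced in \cite{CD80} as an extension of Curry's types. They became a semantic tool in \cite{BCD83}, where the set of types of a term was shown to be its denotation in a $\lambda$-model, the \emph{filter model}. Every intersection-type theory induces a filter structure in the same way. Dezani-Ciancaglini, Honsell and Alessi \cite{DHA00} used these structures to determine which type theories are \emph{complete} for the inference semantics, the simple semantics and the F-semantics.

Completeness in that sense means that every valid typing is derivable. It does not say how much the types of a term tell us about the term. In the system of \cite{BCD83}, for instance, any two terms with the same B\"ohm tree have the same types. There is therefore a second completeness problem. \emph{Is there a type theory in which two terms have the same types exactly when they are convertible?} In other words, is $\lambda\beta$, or $\lambda\beta\eta$, the theory of a filter model?

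This is the intersection-type form of a question on continuous models which goes back to the early eighties \cite{HR92}. Problem~22 of the TLCA list \cite{Hon07} is the form which asks in addition that every continuous function be representable. A model of theory $\lambda\beta\eta$ was obtained in \cite{DHP95} by replacing Scott continuity with $\omega_1$-continuity, and so by giving up finitary descriptions. For Scott-continuous models the published results known to us are negative: they exclude graph models \cite{BS08} and effective reflexive domains \cite{BMS09}.

In this paper we solve the problem for filter models. For each $\T$ among $\lambda\beta$, $\lambda\beta\eta$, $\HH$ and $\HH\eta$ we give a countable type theory whose filter structure is a $\lambda$-model of theory exactly $\T$ (Theorem~\ref{main}). Each closed term $M$ has a type $P_M$ such that, for all closed $N$,
\[
\vdash N:P_M\quad\Longleftrightarrow\quad M=_\T N .
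\]

The difficulty is that a typing of an abstraction inspects only finitely many arguments, while we want it to determine the abstraction completely. Our main axiom says that \emph{two} arguments suffice, provided they are fresh variables. To prove that this axiom does not collapse the model, we interpret types as sets of terms of a $\lambda$-calculus with a least element $\bot$, a greatest element $\top$ and a meet $\sqcap$. In that calculus the axiom follows from the single inequality
\[
f\,\top\,\bot\ \sqcap\ f\,\bot\,\top\ \preceq\ f\,\bot\,\bot ,
\]
which is an instance of Berry's stability. We then show that this inequality can be added conservatively to each of the four theories.

The result goes beyond earlier work in three ways. First, it keeps ordinary Scott continuity, finite types and the standard typing rules. Second, it covers the non-extensional theory $\lambda\beta$ and the sensible theories $\HH$ and $\HH\eta$. The last two give filter models which equate all unsolvable terms but are not order-sensible, as asked for in \cite[Section~6.1]{DDGH26}. Third, the models for $\lambda\beta$ and $\lambda\beta\eta$ have recursively enumerable presentations. Our models are built from syntax, and they do not represent all continuous functions, so we make no claim about Problem~22 as stated in \cite{Hon07}.

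Section~\ref{types} associates a type theory to every $\lambda$-theory and proves that it has principal types. Section~\ref{filters} shows that its filter structure is a $\lambda$-model. Section~\ref{stable} introduces stable preorders and constructs them for the four theories. Section~\ref{semantics}, the main one, interprets types over a stable preorder and derives the characterization of conversion. Section~\ref{final} discusses related work and the limits of the result.

\section{Intersection-type theories and type assignment systems}\label{types}

We follow \cite{Bar84} for the $\lambda$-calculus and \cite{DHA00} for intersection-types. Terms are taken up to $\alpha$-conversion, over a countably infinite set of variables. A \emph{$\lambda$-theory} is a consistent congruence $=_\T$ on the set $\Lambda$ of terms which contains $\beta$-conversion. It is \emph{extensional} if it contains $\eta$-conversion, and \emph{sensible} if it equates all unsolvable terms. The least sensible $\lambda$-theory is $\HH$, and the least sensible extensional one is $\HH\eta$.

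\begin{definition}[Intersection-type Theories]
Given a set of \emph{atoms} containing $\Omega$, the \emph{types} are obtained by closing it under $\to$ and $\cap$. A \emph{type theory} is a preorder $\leq$ on types for which $\Omega$ is a greatest element and $A\cap B$ is a greatest lower bound of $A$ and $B$. We write $A\sim B$ for $A\leq B\leq A$.
\end{definition}

The following optional axioms and rules are standard:
\[
\begin{array}{llll}
(\Omega\text{-}\eta)&\Omega\leq\Omega\to\Omega\qquad&
(\to\text{-}\cap)&(A\to B)\cap(A\to C)\leq A\to B\cap C\\[0.4em]
(\Omega\text{-lazy})&A\to B\leq\Omega\to\Omega\qquad&
(\eta)&A'\leq A,\ B\leq B'\ \text{ imply }\ A\to B\leq A'\to B'.
\end{array}
\]
A type theory is \emph{natural} if it validates ($\Omega$-lazy), ($\to$-$\cap$) and $(\eta)$. Notice that ($\Omega$-$\eta$) implies ($\Omega$-lazy).

\begin{definition}[Type Assignment System]
A \emph{basis} $\Gamma$ is a finite set of statements $x{:}A$ with distinct subjects, and $\dom\,\Gamma$ is the set of these subjects. The notation $\Gamma,x{:}A$ presupposes $x\notin\dom\,\Gamma$. The rules of type assignment are
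\[
\frac{x{:}A\in\Gamma}{\Gamma\vdash x:A}\qquad
\frac{}{\Gamma\vdash M:\Omega}\qquad
\frac{\Gamma,x{:}A\vdash M:B}{\Gamma\vdash\lambda x.M:A\to B}\qquad
\frac{\Gamma\vdash M:A\to B\quad\Gamma\vdash N:A}{\Gamma\vdash MN:B}
\]
\[
\frac{\Gamma\vdash M:A\quad\Gamma\vdash M:B}{\Gamma\vdash M:A\cap B}\qquad
\frac{\Gamma\vdash M:A\quad A\leq B}{\Gamma\vdash M:B}.
\]
\end{definition}

As usual, derivability is preserved when we add a statement to the basis, replace a type in the basis by a smaller one, or delete a statement $x{:}\Omega$.

The atoms of our type theories are indexed by terms of a slightly larger language. The subjects of typing judgments remain ordinary $\lambda$-terms, which we call \emph{pure}.

\begin{definition}[Extended Terms and Atoms]\label{atoms}\hfill
\begin{enumerate}
\item The set $\Lambda^+$ of \emph{extended terms} is given by
$t::=x\mid\lambda x.t\mid t\,t\mid\bot\mid\top\mid t\sqcap t$.
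\item Atoms, types and bases are generated simultaneously: $\Omega$ is an atom, and $\at{\Gamma}{t}$ is an atom whenever $\Gamma$ is a basis and $t\in\Lambda^+$.
\item A variable \emph{occurs} in $\at{\Gamma}{t}$ if it is free in $t$ or occurs in $\Gamma$. It occurs in a type if it occurs in one of its atoms, and in a basis if it is a subject or occurs in one of its types.
\end{enumerate}
\end{definition}

The intended meaning of $\at{\Gamma}{t}$ is ``at least as defined as some instance of $t$ allowed by $\Gamma$''. Variables outside $\dom\,\Gamma$ are not instantiated.

\begin{notation}
The letters $M,N,P,Q,R$ range over pure terms, $f,p,q,r,s,t,w$ over extended terms, and $u,v,x,y,z$ over variables. We write $[u]$ for the atom $\at{\emptyset}{u}$ and $N^u$ for the extended term $N\sqcap uu$.
\end{notation}

\begin{figure}[t]
\[
\begin{array}{|ll|}
\hline
&\\[-0.7em]
(\to\text{-}\!\sim)& A\sim A',\ B\sim B'\ \text{ imply }\ A\to B\leq A'\to B'\\[0.4em]
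(\text{var})&\at{\Gamma}{x}\sim A\quad\text{if }x{:}A\in\Gamma\\[0.4em]
(\text{conv})&\at{\Gamma}{M}\leq\at{\Gamma}{N}\quad\text{if }M=_\T N\\[0.4em]
(\text{abs})&\at{\Gamma,x{:}A}{M}\leq B\ \text{ implies }\ \at{\Gamma}{\lambda x.M}\leq A\to B\\[0.4em]
(\text{app})&\at{\Gamma}{M}\leq A\to B,\ \at{\Gamma}{N}\leq A\ \text{ imply }\ \at{\Gamma}{MN}\leq B\\[0.4em]
(\text{test})&\bigl([u]\to\at{\Gamma,x{:}[u]}{M}\bigr)\cap\bigl([v]\to\at{\Gamma,x{:}[v]}{M}\bigr)\leq\at{\Gamma}{\lambda x.M}\\[0.4em]
(\text{arg}_1)&\at{\Gamma}{N}\leq\at{\Gamma}{N^u}\\[0.4em]
(\text{arg}_2)&\at{\Gamma}{M}\leq\at{\Gamma}{N^u}\to\at{\Gamma}{MN^u}\\[0.4em]
(\text{arg}_3)&\at{\Gamma}{MN^u}\cap\at{\Gamma}{MN^v}\leq\at{\Gamma}{MN}\\[0.4em]
\hline
\end{array}
\]
\caption{Axioms and rules of $\Sigma^\T$. The variables $u,v$ are distinct, different from $x$, do not occur in $\Gamma$, and are not free in $M$ or $N$.}\label{fig}
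\end{figure}

\begin{definition}[The Type Theory of a $\lambda$-theory]
Let $\T$ be a $\lambda$-theory. Then $\Sigma^\T$ is the least type theory over the atoms of Definition~\ref{atoms} which validates the axioms and rules of Figure~\ref{fig} and, if $\T$ is extensional, also ($\Omega$-$\eta$), ($\to$-$\cap$) and $(\eta)$. Its preorder is written $\leq_\T$ and its type assignment relation $\vdash^\T$.
\end{definition}

The essential axiom is (test): an abstraction is determined by its behaviour on two fresh variables. One variable would not be enough, since a constant function can pass a single test. The three axioms (arg) stand in for the simpler $\at{\Gamma}{M}\leq\at{\Gamma}{N}\to\at{\Gamma}{MN}$, which our semantics does not validate in the non-extensional cases.

\begin{theorem}[Principal Types]\label{principal}
If $\FV(M)\subseteq\dom\,\Gamma$, then $\Gamma\vdash^\T M:A$ iff $\at{\Gamma}{M}\leq_\T A$.
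\end{theorem}

\begin{proof}
($\Rightarrow$) By induction on the derivation. The rules for variables, abstractions and applications are matched by (var), (abs) and (app). The other three are matched by the definition of type theory.

($\Leftarrow$) It suffices to derive $\Gamma\vdash^\T M:\at{\Gamma}{M}$, which we do by induction on $M$, for all $\Gamma$. For a variable use (var). In the other cases choose $u,v$ as in Figure~\ref{fig}.

For $\lambda x.M$, the induction hypothesis and arrow introduction give the type $[u]\to\at{\Gamma,x{:}[u]}{M}$, and likewise with $v$. We conclude by intersection introduction and (test).

For $MN$, the induction hypothesis with $(\text{arg}_1)$ and $(\text{arg}_2)$ gives $\Gamma\vdash^\T MN:\at{\Gamma}{MN^u}$, and likewise with $v$. We conclude by intersection introduction and $(\text{arg}_3)$.
\end{proof}

\begin{corollary}\label{invariance}
If $M=_\T N$ and $\Gamma\vdash^\T M:A$, then $\Gamma\vdash^\T N:A$.
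\end{corollary}

\begin{proof}
Add $x{:}\Omega$ to $\Gamma$ for the free variables of $MN$ outside $\dom\,\Gamma$. Apply Theorem~\ref{principal} and (conv), and delete the added statements.
\end{proof}

\section{Filter structures and interpretation of lambda terms}\label{filters}

We recall the standard construction, which applies to any type theory.

\begin{definition}[Filter Structure]
A \emph{filter} is a set of types which contains $\Omega$ and is closed under $\cap$ and upwards under $\leq$. We write $\up X$ for the filter generated by $X$, and $\up A$ for $\up\{A\}$. The filters form an algebraic lattice $\FF$ under inclusion, whose compact elements are the $\up A$. For $X,Y\in\FF$ and continuous $g:\FF\to\FF$ put
\[
X\cdot Y=\up\{B\mid\exists A\in Y.\ A\to B\in X\},\qquad
G(g)=\up\{A\to B\mid B\in g(\up A)\}.
\]
Terms are interpreted by $\sem{x}_\rho=\rho(x)$, $\sem{MN}_\rho=\sem{M}_\rho\cdot\sem{N}_\rho$ and $\sem{\lambda x.M}_\rho=G(X\mapsto\sem{M}_{\rho[x:=X]})$.
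\end{definition}

Both application and $G$ are Scott-continuous. By \cite[Section~4]{DHA00}, in every filter structure
\begin{equation}\label{typeint}
\sem{M}_\rho=\{A\mid\Gamma\vdash M:A\text{ for some }\Gamma\text{ such that }B\in\rho(x)\text{ for all }x{:}B\in\Gamma\}.
\end{equation}
All the conditions of \cite{HL80} for being a $\lambda$-model hold by construction, with the possible exception of
\begin{equation}\label{beta}
\sem{\lambda x.M}_\rho\cdot X=\sem{M}_{\rho[x:=X]}.
\end{equation}
A \emph{filter model} is a filter structure which satisfies \eqref{beta}. Its \emph{theory} consists of the equations $M=N$ such that $\sem{M}_\rho=\sem{N}_\rho$ for all $\rho$.

\begin{theorem}\label{model}
For every $\lambda$-theory $\T$, the filter structure $\FF^\T$ over $\Sigma^\T$ is a filter model whose theory contains $\T$. Moreover, let $\rho_\Gamma(x)=\up A$ for $x{:}A\in\Gamma$, and $\rho_\Gamma(x)=\up\Omega$ for $x\notin\dom\,\Gamma$. If $\FV(M)\subseteq\dom\,\Gamma$, then $\sem{M}_{\rho_\Gamma}=\up\at{\Gamma}{M}$.
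\end{theorem}

\begin{proof}
By \eqref{typeint} and Corollary~\ref{invariance}, $\T$-equal terms have the same interpretation. In particular
\[
\sem{\lambda x.M}_\rho\cdot X=\sem{(\lambda x.M)x}_{\rho[x:=X]}=\sem{M}_{\rho[x:=X]},
\]
which is \eqref{beta}. By \eqref{typeint} and the admissible changes of basis, $\sem{M}_{\rho_\Gamma}=\{A\mid\Gamma\vdash^\T M:A\}$. The last claim now follows from Theorem~\ref{principal}.
\end{proof}

So far nothing prevents $\FF^\T$ from having a single point. The next two sections show that, for the four theories of interest, it satisfies no equation outside $\T$.

\section{Stable preorders on extended terms}\label{stable}

In this section we introduce the structures over which types will be interpreted.

\begin{definition}[Stable Preorder]\label{defstable}
A \emph{stable preorder for $\T$} is a preorder $\preceq$ on $\Lambda^+$, with associated equivalence $\simeq$, such that:
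\begin{enumerate}
\item $t\preceq s$ implies $C[t]\preceq C[s]$ for all contexts $C$, and $(\lambda x.p)q\simeq p[x:=q]$;
\item $\bot$ is least, $\top$ is greatest, and $p\sqcap q$ is a greatest lower bound of $p$ and $q$;
\item $\top\preceq\top r$ and $pr\sqcap qr\preceq(p\sqcap q)r$;
\item $t[u:=\top,v:=\bot]\sqcap t[u:=\bot,v:=\top]\preceq t[u:=\bot,v:=\bot]$ for distinct $u,v$;
\item for pure terms, $M\preceq N$ iff $M=_\T N$.
\end{enumerate}
\end{definition}

By (1), $t[x:=q]\simeq(\lambda x.t)q$, so substitution is monotone in both $t$ and $q$. In particular $t[x:=\bot]\preceq t\preceq t[x:=\top]$. Condition (4) will be used in the following form.

\begin{lemma}[Splitting]\label{split}
Let $u,v$ be distinct and not free in $w$. If $w\preceq t[u:=\top]$ and $w\preceq t[v:=\top]$, then $w\preceq t$.
\end{lemma}

\begin{proof}
Substitute $\bot$ for $v$ in the first inequality and for $u$ in the second. By (2) and (4), $w\preceq t[u:=\bot,v:=\bot]\preceq t$.
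\end{proof}

The rest of the section constructs a stable preorder for a fixed $\T\in\{\lambda\beta,\lambda\beta\eta,\HH,\HH\eta\}$. The idea is to observe the \emph{pure lower bounds} of a term, after reduction and in all contexts. To verify (4) we shall need two auxiliary constants $\ma,\mb$. Extended terms which may also contain these constants are called \emph{marked}.

\begin{definition}[Reduction]
On marked terms, $\to$ is the compatible closure of the \emph{contractions}
\[
(\lambda x.p)q\to p[x:=q],\qquad(p\sqcap q)r\to pr\sqcap qr,\qquad c\,r\to c\quad(c\in\{\bot,\top,\ma,\mb\}),
\]
and, if $\T$ is extensional, of the \emph{expansions} $t\to\lambda z.tz$ with $z\notin\FV(t)$. Its reflexive and transitive closure is $\red$. If $f$ is an abstraction, a meet or a constant, $f\bullet r$ denotes the contractum of $fr$.
\end{definition}

\begin{lemma}\label{confluence}
Reduction is confluent.
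\end{lemma}

\begin{proof}
The contractions are left-linear and non-overlapping. They form an orthogonal combinatory reduction system, and so they are confluent \cite{KOR93}. By the Hindley--Rosen lemma it remains to show that expansions are confluent and commute with contractions.

Let $\rightrightarrows$ be the least relation which relates each variable and constant to itself, is preserved by the three term constructors, and is such that $t\rightrightarrows t'$ implies $t\rightrightarrows\lambda z.t'z$ for fresh $z$. Its transitive closure is multi-step expansion. By induction, $p\rightrightarrows p'$ and $q\rightrightarrows q'$ imply $p[x:=q]\rightrightarrows p'[x:=q']$.

The relation $\rightrightarrows$ has the diamond property, by induction on the two derivations. Indeed, if one of them ends with $t\rightrightarrows\lambda z.t'z$, close the diagram for $t'$ and expand the common result once. Otherwise use the induction hypothesis on the subterms.

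For commutation, let $t\rightrightarrows t_1$ and let $t\to t_2$ be a contraction. We show by induction on $t\rightrightarrows t_1$ that $t_1$ contracts in zero or more steps to some $t_3$ with $t_2\rightrightarrows t_3$. The only case which does not follow directly from the induction hypothesis is $t\equiv fr$, $t_2\equiv f\bullet r$ and $t_1\equiv f'r'$, with $f\rightrightarrows f'$ and $r\rightrightarrows r'$. Here $f'$ arises by some expansions at the root from a term $f''$ such that $f\rightrightarrows f''$ componentwise. These expansions are undone by $\beta$-steps in $f'r'$. So $f'r'$ contracts to $f''r'$ and then to $f''\bullet r'$, and $f\bullet r\rightrightarrows f''\bullet r'$.
\end{proof}

For the sensible theories we need two notions of unsolvability on extended terms. The reader interested only in $\lambda\beta$ and $\lambda\beta\eta$ may go to Definition~\ref{lower} and ignore every mention of void terms.

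Let $\DD$ be the filter structure over the least type theory with atoms $\Omega,\varphi$ which validates ($\Omega$-$\eta$), ($\to$-$\cap$), $(\eta)$ and $\varphi\sim\Omega\to\varphi$. This is Scott's model $D_\infty$: application is an isomorphism of $\DD$ onto its continuous function space, with inverse $G$ \cite{CDZ87,BDS13}. Write $0$ and $1$ for its least and greatest elements. Binary joins and meets are continuous and are computed pointwise, and $0\cdot d=0$, $1\cdot d=1$.

\begin{definition}[Two Interpretations, Head Trees]\hfill
\begin{enumerate}
\item For $t\in\Lambda^+$, the functions $t^\wedge$ and $t^\vee$ from environments to $\DD$ extend the usual interpretation. In $t^\wedge$ we interpret $\bot,\top,\sqcap$ as $0$, $1$ and meet. In $t^\vee$ we interpret them as $1$, $0$ and join. Comparisons are pointwise, so $t^\vee=0$ means that $t^\vee$ is $0$ in every environment. For pure $M$ both functions are written $M^\DD$.
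\item The \emph{head tree} of a marked term has that term as its root. A node $\lambda x.p$ has the child $p$. A node $(\lambda x.p)q\vec s$ has the child $p[x:=q]\vec s$. A node $(p\sqcap q)\vec s$ has the children $p\vec s$ and $q\vec s$. A node $h\vec s$, with $h$ a variable or a constant, is a leaf with \emph{head} $h$.
\end{enumerate}
\end{definition}

Both interpretations are invariant under reduction.

\begin{lemma}[Adequacy]\label{adequacy}
Let $t\in\Lambda^+$.
\begin{enumerate}
\item $t^\vee\neq0$ iff the head tree of $t$ has a leaf whose head is a variable or $\bot$.
\item If $t^\wedge\neq0$, then the head tree of $t$ is finite and has no leaf with head $\bot$.
\end{enumerate}
In particular a pure term $M$ is unsolvable iff $M^\DD=0$, and $\DD$ validates $\HH\eta$.
\end{lemma}

\begin{proof}
Each of the properties $t^\vee\neq0$ and $t^\wedge=0$ passes from a child to its parent. The first holds at leaves headed by a variable or $\bot$, and the second at leaves headed by $\bot$. This gives ($\Leftarrow$) in (1) and the last part of (2).

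The rest is a computability argument. Let $*$ be $\vee$ or $\wedge$. If $*=\vee$, let $\NN$ be the set of terms having a leaf as in (1). If $*=\wedge$, let $\NN$ be the set of terms with a finite head tree. Then:
\begin{enumerate}
\item[(a)] $h\vec s\in\NN$ if $h$ is a variable or the constant interpreted by $1$;
\item[(b)] $(\lambda x.p)q\vec s\in\NN$ if $p[x:=q]\vec s\in\NN$;
\item[(c)] $(p\sqcap q)\vec s\in\NN$ if one (for $\vee$), or both (for $\wedge$), of $p\vec s$ and $q\vec s$ are in $\NN$;
\item[(d)] $t\in\NN$ if $tz\in\NN$ and $z\notin\FV(t)$.
\end{enumerate}
For (d), observe that the head trees of $t$ and $tz$ have the same shape and the same heads, up to renaming variables.

For the types of $\DD$ put $|\Omega|=\Lambda^+$, $|\varphi|=\{t\mid\forall\vec s.\ t\vec s\in\NN\}$, $|A\cap B|=|A|\cap|B|$ and $|A\to B|=\{t\mid\forall s\in|A|.\ ts\in|B|\}$. By induction on $A$, properties (a)--(c) hold with $|A|$ in place of $\NN$. By (d), $|\Omega\to\varphi|=|\varphi|$. Hence $A\leq B$ implies $|A|\subseteq|B|$, and $E(t)=\{A\mid t\in|A|\}$ is a filter.

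If $\sigma$ is a substitution with $\rho(x)\subseteq E(\sigma(x))$ for all $x$, then $t^*(\rho)\subseteq E(t\sigma)$. This follows by induction on $t$, using (a) for the constant interpreted by $1$, (b) for abstractions and (c) for meets. By (a), the identity substitution satisfies the hypothesis for every $\rho$.

Now let $t^*(\rho)$ contain a type $A\not\sim\Omega$. By induction on types, every such $A$ lies below some $A_1\to\cdots\to A_n\to\varphi$ with $n\geq0$. For distinct fresh variables we get $tz_1\cdots z_n\in|\varphi|\subseteq\NN$, and so $t\in\NN$ by (d).

Finally, the head tree of a pure term follows its head reduction, so the last claim is a case of (1).
\end{proof}

\begin{definition}[Lower Bounds]\label{lower}
An extended term $t$ is \emph{void} if $\T$ is sensible and $t^\vee=0$. The relation $\lhd\subseteq\Lambda\times\Lambda^+$ is the least one closed under the rules
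\[
x\lhd x\qquad M\lhd\top\qquad
\frac{M\lhd p}{\lambda x.M\lhd\lambda x.p}\qquad
\frac{M\lhd p\quad N\lhd q}{MN\lhd pq}\qquad
\frac{M\lhd p\quad M\lhd q}{M\lhd p\sqcap q}
\]
\[
\frac{M=_\T N\quad N\lhd t}{M\lhd t}\qquad
\frac{M\text{ unsolvable}\quad t\text{ void}}{M\lhd t}.
\]
We put $\Low(t)=\{M\mid M\lhd t'\text{ for some }t'\text{ with }t\red t'\}$.
\end{definition}

Voidness is invariant under reduction, and it is preserved by substitution and by application to an argument. We shall use the following \emph{inversion} property. If $M\lhd t$, then either $t$ is void and $M$ is unsolvable, or a term $\T$-equal to $M$ is related to $t$ by the rule for the outermost constructor of $t$. In particular $M\lhd\bot$ never holds. Derivations are invariant under permutations of variables, so bound variables can always be chosen fresh.

\begin{lemma}\label{lowlemma}\hfill
\begin{enumerate}
\item If $M\lhd p$ and $N\lhd q$, then $M[x:=N]\lhd p[x:=q]$.
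\item If $\T$ is sensible and $M\lhd t$, then $t^\vee\subseteq M^\DD\subseteq t^\wedge$.
\item If $M\lhd t$ and $t\to t'$, then $M\lhd t'$.
\item If $t\to t'$, then $\Low(t)=\Low(t')$.
\item If $N$ is pure, then $\Low(N)$ is the $\T$-class of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2) are direct inductions on the derivations of $M\lhd p$ and $M\lhd t$.

(3) For an expansion at the root, $M=_\T\lambda z.Mz\lhd\lambda z.tz$ with $z$ fresh. Otherwise we use induction on the derivation. The only case which needs an argument is that of $PQ\lhd fr$, obtained from $P\lhd f$ and $Q\lhd r$, with $t'\equiv f\bullet r$. If $f$ is void and $P$ is unsolvable, then $t'$ is void and $PQ$ is unsolvable. If not, inversion leaves three possibilities.
\begin{itemize}
\item $f\equiv\lambda x.p$ and $P=_\T\lambda x.R$ with $R\lhd p$. Then $PQ=_\T R[x:=Q]\lhd p[x:=r]$ by (1).
\item $f\equiv p\sqcap q$ with $P\lhd p$ and $P\lhd q$. Then $PQ\lhd pr\sqcap qr$.
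\item $f\equiv\top$. Then $t'\equiv\top$.
\end{itemize}

(4) follows from (3) and Lemma~\ref{confluence}.

(5) We have $N\lhd N$, and every reduct $N'$ of $N$ is pure and $\T$-equal to $N$. By induction on derivations, $M\lhd N'$ implies $M=_\T N'$, since a void pure term is unsolvable.
\end{proof}

The lattice laws are obtained by a simulation. Let $\sqsubseteq$ be the least relation on $\Lambda^+$ closed under
\[
x\sqsubseteq x\qquad\bot\sqsubseteq s\qquad t\sqsubseteq\top\qquad
\frac{p\sqsubseteq p'}{\lambda x.p\sqsubseteq\lambda x.p'}\qquad
\frac{p\sqsubseteq p'\quad q\sqsubseteq q'}{pq\sqsubseteq p'q'}
\]
\[
(\sqcap\text{R})\ \frac{t\sqsubseteq s_1\quad t\sqsubseteq s_2}{t\sqsubseteq s_1\sqcap s_2}\qquad
(\sqcap\text{L})\ \frac{t_i\sqsubseteq s}{t_1\sqcap t_2\sqsubseteq s}\ (i=1,2)\qquad
(\text{void})\ \frac{t^\wedge=0\quad s\text{ void}}{t\sqsubseteq s}.
\]
Straightforward inductions show that $\sqsubseteq$ is reflexive and closed under contexts, and that $t\sqsubseteq s$ and $p\sqsubseteq q$ imply $t[x:=p]\sqsubseteq s[x:=q]$. Likewise $t\sqsubseteq s$ implies $s^\vee\subseteq t^\vee$, so $s$ is void whenever $t$ is.

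\begin{lemma}[Simulation]\label{simulation}
If $t\sqsubseteq s$, then $\Low(t)\subseteq\Low(s)$.
\end{lemma}

\begin{proof}
It suffices to prove two claims.

\emph{Claim 1: $M\lhd t\sqsubseteq s$ implies $M\lhd s$.} We use induction on $t\sqsubseteq s$. If the last rule is (void), then $M$ is unsolvable by Lemma~\ref{lowlemma}(2), and so $M\lhd s$. If $t$ is void and $M$ is unsolvable, then $s$ is void too. In all other cases, apply inversion to $M\lhd t$ and then the induction hypothesis.

\emph{Claim 2: if $t\sqsubseteq s$ and $t\to t'$, then $t'\sqsubseteq s'$ for some $s'$ with $s\red s'$.} An expansion at the root of $t$ is matched by an expansion at the root of $s$. Otherwise we use induction on $t\sqsubseteq s$. For (void) and for $s\equiv\top$ take $s'\equiv s$. The remaining cases follow from the induction hypothesis, except that of a contraction at the root of $fr\sqsubseteq f'r'$, where $f\sqsubseteq f'$ and $r\sqsubseteq r'$. For this case we find a reduct $s'$ of $f'r'$ with $f\bullet r\sqsubseteq s'$, by a second induction on $f\sqsubseteq f'$.
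\begin{itemize}
\item If $f\equiv\bot$, then $f\bullet r\equiv\bot$. If $f'\equiv\top$, then $f'r'\to\top$.
\item For the abstraction rule, contract $f'r'$ and use closure under substitution.
\item For ($\sqcap$R), contract $(s_1\sqcap s_2)r'$ to $s_1r'\sqcap s_2r'$ and apply the induction hypothesis to both components.
\item For ($\sqcap$L) we have $t_ir\sqsubseteq f'r'$, and so $f\bullet r\equiv t_1r\sqcap t_2r\sqsubseteq f'r'$.
\item For (void), $(f\bullet r)^\wedge=0$ and $f'r'$ is void.\qedhere
\end{itemize}
\end{proof}

We come to stability. For a marked term $r$, let $r^1$, $r^2$ and $r^0$ be the results of replacing $(\ma,\mb)$ by $(\top,\bot)$, $(\bot,\top)$ and $(\bot,\bot)$ respectively. All constants have the same reduction rule. Hence the reductions and the head tree of $r^i$ are exactly the images of those of $r$.

\begin{lemma}[Stability]\label{stability}
For every marked term $r$, $\Low(r^1)\cap\Low(r^2)\subseteq\Low(r^0)$.
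\end{lemma}

\begin{proof}
Let $M$ belong to the left-hand side. Lift the two witnessing reductions to $r$. By Lemmas~\ref{confluence} and~\ref{lowlemma}(3) there is a single reduct $s$ of $r$ with $M\lhd s^1$ and $M\lhd s^2$. Since $r^0\red s^0$, it suffices to prove the following, by induction on $s$:
\[
\text{if } M\lhd s^1\text{ and }M'\lhd s^2\text{ for some }M',\text{ then }M\in\Low(s^0).
\]

Suppose first that neither $s^1$ nor $s^2$ is void, as is always the case when $\T$ is not sensible. Then $s$ is none of $\ma,\mb,\bot$, because nothing is related to $\bot$. If $s$ is a variable or $\top$, then $s^0\equiv s^1$. Otherwise inversion applies to both hypotheses, and the induction hypothesis applies to the immediate subterms of $s$. We conclude because the relation $M\in\Low(t)$ is closed under the rules of Definition~\ref{lower} for abstraction, application, meet and conversion.

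Suppose now that $s^1$ or $s^2$ is void. By Lemma~\ref{adequacy}(1), no leaf in the head tree of $s$ is headed by a variable or by $\bot$. By Lemma~\ref{lowlemma}(2), $(s^i)^\vee\subseteq(s^i)^\wedge$ for $i=1,2$. So neither $s^1$ nor $s^2$ has a leaf headed by $\bot$, since such a leaf would give $(s^i)^\vee\neq0$ and $(s^i)^\wedge=0$. Hence no leaf of $s$ is headed by $\ma$ or $\mb$ either. All leaves are therefore headed by $\top$, and $s^0$ is void.

If $M$ is unsolvable, it follows that $M\lhd s^0$. If $M$ is solvable, then $(s^1)^\wedge\neq0$ by Lemma~\ref{lowlemma}(2), and the head tree of $s$ is finite by Lemma~\ref{adequacy}(2). By induction on its height, $s$ reduces to a term $w$ built from $\top$ by abstractions and meets alone. Then $s^1\red w$ and $s^0\red w$, and $M\lhd w$ by Lemma~\ref{lowlemma}(3).
\end{proof}

\begin{theorem}\label{existence}
Each of $\lambda\beta$, $\lambda\beta\eta$, $\HH$ and $\HH\eta$ has a stable preorder.
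\end{theorem}

\begin{proof}
Put $t\preceq s$ iff $\Low(C[t])\subseteq\Low(C[s])$ for all contexts $C$ over $\Lambda^+$. This is a preorder closed under contexts. By Lemma~\ref{lowlemma}(4), $t\to t'$ implies $t\simeq t'$. This gives conditions (1) and (3) of Definition~\ref{defstable}.

By Lemma~\ref{simulation}, $\preceq$ contains $\sqsubseteq$. Condition (2) follows from $\bot\sqsubseteq t\sqsubseteq\top$, $p\sqcap q\sqsubseteq p$, $p\sqcap q\sqsubseteq q$ and $t\sqsubseteq t\sqcap t$.

For (4), let $s\equiv t[u:=\ma,v:=\mb]$, let $C$ be a context, and put $r\equiv C[s]$. By (2) and Lemma~\ref{stability},
\[
\Low(C[s^1\sqcap s^2])\subseteq\Low(r^1)\cap\Low(r^2)\subseteq\Low(r^0)=\Low(C[s^0]).
\]

For (5), $M\preceq N$ gives $M\in\Low(N)$, and so $M=_\T N$ by Lemma~\ref{lowlemma}(5). Conversely, $\simeq$ is a congruence which contains $\beta$-conversion. It contains $\eta$-conversion if $\T$ is extensional. If $\T$ is sensible, it equates all unsolvable pure terms, by rule (void). Hence it contains $=_\T$.
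\end{proof}

\section{Set-theoretic semantics and the characterization of conversion}\label{semantics}

Throughout this section $\T$ is any $\lambda$-theory with a stable preorder $\preceq$. We interpret the types of $\Sigma^\T$ as sets of extended terms.

\begin{notation}
For $X\subseteq\Lambda^+$, we write $\Up X$ for the upward closure of $X$ under $\preceq$. A \emph{cone} is a set which contains $\top$ and is closed upwards and under $\sqcap$. Equivalently, it is the upward closure of a non-empty downward directed set. For cones $X,Y$ put
\[
X\Rightarrow Y=\{t\mid\forall s\in X.\ ts\in Y\},\qquad
X\Rightarrow_FY=\Up\{\lambda z.tz\mid t\in X\Rightarrow Y,\ z\notin\FV(t)\}.
\]
\end{notation}

These are the arrows of the simple semantics and of the F-semantics, adapted to the order. By Definition~\ref{defstable}(3), $X\Rightarrow Y$ is a cone, and then so is $X\Rightarrow_FY$. By $\beta$-conversion, $X\Rightarrow_FY$ is included in $X\Rightarrow Y$ and contains every abstraction in $X\Rightarrow Y$. If $\T$ is extensional, then $\lambda z.tz\simeq t$ and the two arrows coincide. In general we use both, choosing according to the antecedent.

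\begin{definition}[Type Interpretation]\label{interp}
Write $\sigma\models\Gamma$ if $\sigma$ is a simultaneous substitution with domain $\dom\,\Gamma$ such that $\sigma(x)\in\tin{A}$ for all $x{:}A\in\Gamma$. Define by induction:
\begin{enumerate}
\item $\tin{\Omega}=\Lambda^+$ and $\tin{A\cap B}=\tin{A}\cap\tin{B}$;
\item $\tin{\at{\Gamma}{t}}=\Up\{t\sigma\mid\sigma\models\Gamma\}$;
\item $\tin{A\to B}=\tin{A}\Rightarrow\tin{B}$ if $yy\in\tin{A}$ for some variable $y$, and $\tin{A\to B}=\tin{A}\Rightarrow_F\tin{B}$ otherwise.
\end{enumerate}
\end{definition}

Notice that $\tin{[u]}=\Up\{u\}$ contains no term $yy$. Otherwise $u=_\T yy$ by Definition~\ref{defstable}(5). With $\K\equiv\lambda xy.x$ this would give $\K=_\T\K\K$, and so $x=_\T\K xz=_\T\K z$ for distinct $x,z$, contradicting consistency.

\begin{lemma}\label{support}\hfill
\begin{enumerate}
\item Every $\tin{A}$ is a cone.
\item If $u$ does not occur in $A$ and $t\in\tin{A}$, then $t[u:=\bot]\in\tin{A}$.
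\item Let $\sigma,\sigma'\models\Gamma$, and let $u,v$ not occur in $\Gamma$. Then there is $\tau\models\Gamma$, pointwise below $\sigma$ and $\sigma'$, such that $u,v$ are not free in any $\tau(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction on $A$. For an atom $\at{\Gamma}{t}$, the substitutions $\sigma\models\Gamma$ form a non-empty set closed under pointwise meets. So the terms $t\sigma$ are downward directed.

(2) By induction on $A$. The property is preserved by intersection and by upward closure. For an atom $\at{\Gamma}{s}$ we have $(s\sigma)[u:=\bot]\equiv s\sigma'$, where $\sigma'(x)\equiv\sigma(x)[u:=\bot]$, and $\sigma'\models\Gamma$ by the induction hypothesis.

Let now $t\in\tin{B}\Rightarrow\tin{C}$, with $u$ occurring in neither $B$ nor $C$, and let $s\in\tin{B}$. Then $s'\equiv s[u:=\bot]\in\tin{B}$, so $ts'\in\tin{C}$, and so $t[u:=\bot]\,s'\equiv(ts')[u:=\bot]\in\tin{C}$. Since $s'\preceq s$, also $t[u:=\bot]\,s\in\tin{C}$. This proves the property for $\Rightarrow$, and it follows for $\Rightarrow_F$.

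(3) Take $\tau(x)\equiv(\sigma(x)\sqcap\sigma'(x))[u:=\bot,v:=\bot]$.
\end{proof}

\begin{theorem}[Soundness]\label{sound}
If $A\leq_\T B$, then $\tin{A}\subseteq\tin{B}$.
\end{theorem}

\begin{proof}
We check that inclusion of interpretations validates all the axioms and rules of $\Sigma^\T$. It is clearly a type theory. It validates ($\to$-$\sim$) because $\tin{A\to B}$ depends only on $\tin{A}$ and $\tin{B}$. If $\T$ is extensional, all arrows are interpreted by $\Rightarrow$, which validates ($\Omega$-$\eta$), ($\to$-$\cap$) and $(\eta)$. Axiom (var) holds by definition, and (conv) by Definition~\ref{defstable}(5) and closure under substitution.

(abs) Let $\sigma\models\Gamma$ and $s\in\tin{A}$, and let $\sigma_s$ extend $\sigma$ by $x\mapsto s$. Then $((\lambda x.M)\sigma)\,s\simeq M\sigma_s\in\tin{B}$. So $(\lambda x.M)\sigma$ is an abstraction in $\tin{A}\Rightarrow\tin{B}$, and it belongs to $\tin{A\to B}$ in both cases of Definition~\ref{interp}(3).

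(app) This follows from $\tin{A\to B}\subseteq\tin{A}\Rightarrow\tin{B}$.

$(\text{arg}_1)$ We have $N^u\sigma\equiv N\sigma\sqcap uu\preceq N\sigma$.

$(\text{arg}_2)$ The interpretation of $\at{\Gamma}{N^u}$ contains $uu$, so the arrow is interpreted by $\Rightarrow$. If $M\sigma\preceq t$ and $N^u\sigma'\preceq s$, then $(MN^u)\tau\preceq ts$, where $\tau$ is the pointwise meet of $\sigma$ and $\sigma'$.

$(\text{arg}_3)$ Let $(MN^u)\sigma\preceq t$ and $(MN^v)\sigma'\preceq t$. Take $\tau$ as in Lemma~\ref{support}(3) and put $w\equiv(MN)\tau$, so that $u,v\notin\FV(w)$. Then $(M\tau)(N\tau\sqcap uu)\preceq t$. Substituting $\top$ for $u$ and using $\top\preceq\top\top$, we get $w\preceq t[u:=\top]$. Symmetrically $w\preceq t[v:=\top]$. By Lemma~\ref{split}, $w\preceq t$, and so $t\in\tin{\at{\Gamma}{MN}}$.

(test) Let $t$ belong to the interpretation of the left-hand side. Both arrows are interpreted by $\Rightarrow_F$. So there are terms $s,s'$ and substitutions $\sigma,\sigma'\models\Gamma$ such that
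\[
\lambda z.sz\preceq t,\quad((\lambda x.M)\sigma)\,u\preceq su,\qquad
\lambda z.s'z\preceq t,\quad((\lambda x.M)\sigma')\,v\preceq s'v .
\]
Take $\tau$ as in Lemma~\ref{support}(3) and put $w\equiv(\lambda x.M)\tau$. Then $w$ is an abstraction in which $u,v$ are not free, and $wu\preceq su$. Therefore
\[
w\ \simeq\ \lambda u.wu\ \preceq\ \lambda u.su\ \preceq\ \lambda u.s[u:=\top]\,u\ \equiv\ (\lambda z.sz)[u:=\top]\ \preceq\ t[u:=\top].
\]
Symmetrically $w\preceq t[v:=\top]$. By Lemma~\ref{split}, $w\preceq t$, and so $t\in\tin{\at{\Gamma}{\lambda x.M}}$.
\end{proof}

\begin{theorem}[Stability implies completeness]\label{general}
Let $\T$ have a stable preorder, let $M,N$ be pure terms, and let $\Gamma_0=\{x{:}[x]\mid x\in\FV(MN)\}$. The following are equivalent:
\begin{enumerate}
\item $M=_\T N$;
\item $M$ and $N$ have the same types in every basis;
\item $\sem{M}_\rho\subseteq\sem{N}_\rho$ in $\FF^\T$, for all $\rho$;
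\item $\Gamma_0\vdash^\T N:\at{\Gamma_0}{M}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is Corollary~\ref{invariance}, and (2)$\Rightarrow$(3) follows from \eqref{typeint}. If (3) holds, then $\up\at{\Gamma_0}{M}\subseteq\up\at{\Gamma_0}{N}$ by Theorem~\ref{model}, and (4) follows by Theorem~\ref{principal}.

Assume (4). Then $\at{\Gamma_0}{N}\leq_\T\at{\Gamma_0}{M}$ by Theorem~\ref{principal}. The identity is a least substitution $\sigma\models\Gamma_0$, so these two atoms are interpreted by $\Up\{N\}$ and $\Up\{M\}$. By Theorem~\ref{sound}, $M\preceq N$. Hence $M=_\T N$ by Definition~\ref{defstable}(5).
\end{proof}

We can now state the main result.

\begin{theorem}[Filter models for the four theories]\label{main}
Let $\T$ be $\lambda\beta$, $\lambda\beta\eta$, $\HH$ or $\HH\eta$.
\begin{enumerate}
\item $\FF^\T$ is a filter model on an $\omega$-algebraic lattice, and its theory is exactly $\T$.
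\item Every closed term $M$ has the principal type $P_M=\at{\emptyset}{M}$. For closed $N$, we have $\vdash^\T N:P_M$ iff $M=_\T N$.
\item For $\lambda\beta$ and $\lambda\beta\eta$, the relations $\leq_\T$ and $\vdash^\T$ are recursively enumerable.
\item For $\lambda\beta\eta$ and $\HH\eta$, the type theory $\Sigma^\T$ is natural, and $\vdash^\T$ is complete for the inference semantics, the simple semantics and the F-semantics of \cite{DHA00}.
\end{enumerate}
\end{theorem}

\begin{proof}
There are countably many types, so (1) and (2) follow from Theorems~\ref{principal}, \ref{model}, \ref{existence} and~\ref{general}. For (3), all side conditions in Figure~\ref{fig} are recursively enumerable.

For (4), by \cite[Section~5]{DHA00} a natural type theory is complete for the inference semantics. It is complete for the simple semantics if it validates ($\Omega$-$\eta$). In that case it is complete for the F-semantics if every atom is equivalent to a finite intersection of arrows. Only the last condition needs checking. For an atom $\psi$ put $\Gamma=\{y{:}\psi\}$. By (var) and (conv), $\psi\sim\at{\Gamma}{\lambda x.yx}$. By (abs) and (test), this is equivalent to an intersection of two arrows.
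\end{proof}

\section{Related work and final remarks}\label{final}

The closest earlier result is the $\omega_1$-continuous model of $\lambda\beta\eta$ of Di~Gianantonio, Honsell and Plotkin \cite{DHP95}, which is also built from the term model. With $\omega_1$-continuity, information about an abstraction may depend on countably many arguments. Axiom (test) reduces this number to two, and this is what allows finite types. Filter models in which not all continuous functions are representable appear already in \cite{CDHL84} and \cite{ABD04}. Those examples interpret all unsolvable terms by the least filter (see \cite{DDGH26}), so their theories are none of ours: a least term is excluded by Theorem~\ref{general}.

Berline, Manzonetto and Salibra \cite{BMS09} prove that an effective model never has a recursively enumerable order theory. Carraro and Salibra \cite{CS09} state negative results for reflexive Scott domains. Both papers assume that all continuous functions are representable, so there is no conflict with Theorem~\ref{main}.

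Selinger \cite{Sel03} proves that, in a partially ordered model of theory $\lambda\beta$ or $\lambda\beta\eta$, distinct denotations of closed terms are incomparable. This explains the form of Definition~\ref{defstable}(5). The same incomparability holds in $\FF^{\HH}$ and $\FF^{\HH\eta}$, by Theorem~\ref{general}. These models equate all unsolvable terms but place them below no solvable term. They are thus sensible without being order-sensible, which answers the question from \cite{DDGH26} mentioned in the introduction.

Several of our tools are borrowed. Interpreting types as sets of terms follows Hindley \cite{Hin82}, and Definition~\ref{interp} is in the spirit of Mitchell's inference semantics \cite{Mit88}. Condition (4) of Definition~\ref{defstable} comes from Berry's stability \cite{Ber78}, and its form with both $\bot$ and $\top$ is close to Laird's bistability \cite{Lai07}. The operator $\sqcap$ is the erratic choice studied by de'Liguoro and Piperno \cite{LP95}, and Lemma~\ref{adequacy} is a standard may/must adequacy argument. The relation $\lhd$ is modelled on Howe's method \cite{How96}. Orienting $\eta$ as an expansion in a conservativity proof follows St{\o}vring \cite{Sto06}.

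We end with four remarks on the limits of Theorem~\ref{main}.

\emph{Not all continuous functions are representable.} Take distinct $u,v$ and consider the continuous function $g(Y)=\up(Y\cap\{[u],[v]\})$. Suppose that $g(Y)=X\cdot Y$ for all $Y$. Then $G(g)$ is the value of $\lambda x.yx$ at $y:=X$, so $G(g)$ represents $g$ by \eqref{beta}. By (var) and (test), $G(g)$ contains the principal type of $\I\equiv\lambda x.x$. Hence $Y=\sem{\I}\cdot Y\subseteq g(Y)\subseteq Y$ for all $Y$. This is impossible, since $g$ has finite range and the model is infinite.

\emph{No natural type theory has a filter model of theory $\lambda\beta$.} Suppose there were one, and let $X=\sem{\Delta\Delta}$, where $\Delta\equiv\lambda x.xx$. If $X$ contained no arrow type, the model would equate $\Delta\Delta\I$ and $\Delta\Delta\K$. So $\Omega\to\Omega\in X$ by ($\Omega$-lazy). Then $B\in X\cdot\up A$ implies $A\to B\in X$ \cite[Section~4]{DHA00}, and so $\sem{\lambda y.\Delta\Delta y}\subseteq X$. By Selinger's theorem the two terms have the same denotation, although they are not $\beta$-convertible. This is why the non-extensional case needs a different treatment of the arrow.

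\emph{The preorder $\leq_\T$ is undecidable.} For closed terms, $P_M\leq_\T P_N$ holds iff $M=_\T N$. So recursive enumerability in Theorem~\ref{main}(3) cannot be improved to decidability for these type theories.

\emph{Some hypothesis on $\T$ is necessary in Theorem~\ref{general}.} Salibra \cite{Sal03} has shown that there are $\lambda$-theories which are not the theory of any partially ordered model with a least element. We do not know a characterization of the $\lambda$-theories of filter models, nor of the $\lambda$-theories which have a stable preorder.

\begin{thebibliography}{99}\small

\bibitem{ABD04} F. Alessi, F. Barbanera and M. Dezani-Ciancaglini. Tailoring filter models. In \emph{TYPES 2003}, LNCS 3085. Springer, 2004.

\bibitem{Bar84} H. Barendregt. \emph{The Lambda Calculus: Its Syntax and Semantics}. North-Holland, revised edition, 1984.

\bibitem{BCD83} H. Barendregt, M. Coppo and M. Dezani-Ciancaglini. A filter lambda model and the completeness of type assignment. \emph{J. Symbolic Logic} 48, 1983.

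\bibitem{BDS13} H. Barendregt, W. Dekkers and R. Statman. \emph{Lambda Calculus with Types}. Cambridge University Press, 2013.

\bibitem{BMS09} C. Berline, G. Manzonetto and A. Salibra. Effective $\lambda$-models versus recursively enumerable $\lambda$-theories. \emph{Math. Structures Comput. Sci.} 19, 2009. arXiv:0806.2264.

\bibitem{Ber78} G. Berry. Stable models of typed $\lambda$-calculi. In \emph{ICALP 1978}, LNCS 62. Springer, 1978.

\bibitem{BS08} A. Bucciarelli and A. Salibra. Graph lambda theories. \emph{Math. Structures Comput. Sci.} 18, 2008.

\bibitem{CS09} A. Carraro and A. Salibra. Reflexive Scott domains are not complete for the extensional lambda calculus. In \emph{LICS 2009}. IEEE, 2009.

\bibitem{CD80} M. Coppo and M. Dezani-Ciancaglini. An extension of the basic functionality theory for the $\lambda$-calculus. \emph{Notre Dame J. Formal Logic} 21, 1980.

\bibitem{CDHL84} M. Coppo, M. Dezani-Ciancaglini, F. Honsell and G. Longo. Extended type structures and filter lambda models. In \emph{Logic Colloquium '82}. North-Holland, 1984.

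\bibitem{CDZ87} M. Coppo, M. Dezani-Ciancaglini and M. Zacchi. Type theories, normal forms, and $D_\infty$-lambda-models. \emph{Inform. and Comput.} 72, 1987.

\bibitem{LP95} U. de'Liguoro and A. Piperno. Nondeterministic extensions of untyped $\lambda$-calculus. \emph{Inform. and Comput.} 122, 1995.

\bibitem{DDGH26} M. Dezani-Ciancaglini, B. Dundua, P. Giannini and F. Honsell. Sensible intersection type theories. arXiv:2603.04004, 2026.

\bibitem{DHA00} M. Dezani-Ciancaglini, F. Honsell and F. Alessi. A complete characterization of complete intersection-type theories. arXiv preprint, November 2000.

\bibitem{DHP95} P. Di Gianantonio, F. Honsell and G. Plotkin. Uncountable limits and the lambda calculus. \emph{Nordic J. Comput.} 2, 1995.

\bibitem{Hin82} J. R. Hindley. The simple semantics for Coppo--Dezani--Sall\'e types. In \emph{International Symposium on Programming}, LNCS 137. Springer, 1982.

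\bibitem{HL80} J. R. Hindley and G. Longo. Lambda-calculus models and extensionality. \emph{Z. Math. Logik Grundlag. Math.} 26, 1980.

\bibitem{Hon07} F. Honsell. Problem 22. \emph{TLCA List of Open Problems}, 2007.

\bibitem{HR92} F. Honsell and S. Ronchi Della Rocca. An approximation theorem for topological lambda models and the topological incompleteness of lambda calculus. \emph{J. Comput. System Sci.} 45, 1992.

\bibitem{How96} D. J. Howe. Proving congruence of bisimulation in functional programming languages. \emph{Inform. and Comput.} 124, 1996.

\bibitem{KOR93} J. W. Klop, V. van Oostrom and F. van Raamsdonk. Combinatory reduction systems: introduction and survey. \emph{Theoret. Comput. Sci.} 121, 1993.

\bibitem{Lai07} J. Laird. Bistable biorders: a sequential domain theory. \emph{Log. Methods Comput. Sci.} 3(2), 2007.

\bibitem{Mit88} J. C. Mitchell. Polymorphic type inference and containment. \emph{Inform. and Comput.} 76, 1988.

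\bibitem{Sal03} A. Salibra. Topological incompleteness and order incompleteness of the lambda calculus. \emph{ACM Trans. Comput. Logic} 4, 2003.

\bibitem{Sel03} P. Selinger. Order-incompleteness and finite lambda reduction models. \emph{Theoret. Comput. Sci.} 309, 2003.

\bibitem{Sto06} K. St{\o}vring. Extending the extensional lambda calculus with surjective pairing is conservative. \emph{Log. Methods Comput. Sci.} 2(2), 2006.

\end{thebibliography}
\end{document}
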